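\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CI}{C^\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Psisc}{\Psi_{\mathrm{sc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A freezing argument for the X-ray transform]{A freezing argument for the geodesic X-ray transform under a convex foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C65, 35R30, 35S05}

\begin{abstract}
We give a short proof of Vasy's theorem that the semiclassically modified normal operator of the geodesic X-ray transform is a left invertible elliptic pseudodifferential operator. The proof uses neither a semiclassical operator algebra nor stationary phase. Injectivity is obtained by freezing the operator at a single point, where the unknown function is largest. The same argument gives the version with an artificial boundary.
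\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the main theorem of Vasy's paper \cite{V} on the geodesic X-ray transform. Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n$, viewed as a smooth domain in a closed manifold $\tilde M$. The transform of a function $f$ supported in $M$ consists of its integrals along geodesic segments,
$$
If(z,v)=\int f(\exp_z tv)\,dt,
$$
and the problem is to recover $f$ from them. The geometric input is a smooth function $x$ with strictly convex level sets, in the sense that
\begin{equation}\label{eq:convex}
dx\neq0,\qquad \alpha(z,w):=\tfrac12\nabla^2x(w,w)>0\quad\text{for }0\ne w\in\ker dx_z.
\end{equation}

Uhlmann and Vasy \cite{UV} solved the problem for $n\geq3$ by averaging $If$ over geodesics nearly tangent to the level sets and conjugating by an exponential weight. The resulting operator lies in Melrose's scattering algebra \cite{Mel} and can be inverted in a thin layer; global results follow one layer at a time. Vasy \cite{V} removed the need for thin layers by building a small parameter $h$ into the construction. Fix a vector field $N$ with $Nx=1$, and let $\omega$ range over the unit sphere of $\ker dx_z$. His \emph{modified normal operator} is
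\begin{equation}\label{eq:A-intro}
A_h=e^{-\Phi/h}L_hIe^{\Phi/h},\qquad
L_hF(z)=\int\chi(z,\lambda/\ep,\omega)F(z,\lambda N+\omega)\,d\lambda\,d\omega,
\end{equation}
where $\chi(z,s,\omega)$ is smooth and compactly supported in $s$, and $\Phi$, $\ep$ are specified in the theorems. It is written out in \eqref{eq:A}. We call $\chi$ \emph{admissible} if the model symbol \eqref{eq:p0} is elliptic. This is the property for which the cutoff is chosen in \cite{V}, and Proposition~\ref{prop:model} shows that it holds for truncated Gaussians.

\begin{thm}[{\cite[Theorem~1.1]{V}}]\label{thm:main}
Let $n\geq3$. Assume that \eqref{eq:convex} holds on $M$, and that no geodesic in $M$ has a point conjugate to a point where it is tangent to a level set of $x$. Let $\Phi=-x$ and $\ep=h^{1/2}$. Then admissible cutoffs exist, and for each of them and all sufficiently small $h>0$, $A_h$ is a pseudodifferential operator of order $-1$ which is elliptic near $M$ and left invertible.
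\end{thm}

The last assertion is that some $G\in\Psi^1(\tilde M)$ satisfies $GA_hf=f$ for every distribution $f$ supported in $M$. In particular $\|f\|_{H^s}\leq C_{s,h}\|A_hf\|_{H^{s+1}}$ for all real $s$, and $I$ is injective. Our proof also gives
\begin{equation}\label{eq:sup}
\|f\|_{L^\infty}\leq Ch^{-1}\|A_hf\|_{C^2(\tilde M)},\qquad f\in\CI(\tilde M),\ \supp f\subset M,
\end{equation}
with $C$ independent of $h$.

The companion result in \cite{V} needs the hypotheses only on one side of a level set. We take this artificial boundary to be $x=0$, so that $x=\tilde x+c$ in the notation there.

\begin{thm}[{\cite[Theorem~1.2]{V}}]\label{thm:sc}
Assume the hypotheses of Theorem~\ref{thm:main} with $M\cap\{x\geq0\}$ in place of $M$. Let $\Phi=1/x$ and $\ep=h^{1/2}x$. Then for admissible $\chi$ and all sufficiently small $h>0$, $A_h$ is a scattering pseudodifferential operator of order $(-1,-2)$ on $\{x\geq0\}$. It is elliptic near $M\cap\{x\geq0\}$, and on tempered distributions supported in this set it has a left inverse in $\Psisc^{1,2}$.
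\end{thm}

The proof in \cite{V} constructs two semiclassical algebras adapted to the foliation, with their Sobolev spaces and elliptic parametrices. It places $A_h$ in them by a stationary phase analysis on a noncompact domain, modeled on \cite{SUV}. The method was carried over to conic spaces in \cite{VZ}, and \cite{HJS} contains a recent account of the thin layer argument. We know of no other proof of the two theorems. They do not follow formally from injectivity of $I$, since $L_h$ has a large nullspace.

Our observation is that no operator calculus uniform in $h$ is needed. For fixed $h$, ordinary elliptic theory reduces left invertibility to injectivity on smooth functions. To prove injectivity it is enough to recover $f$ \emph{at one point}, a maximum point of $|f|$, with a small relative error. After a parabolic dilation about that point, $A_h$ is close to a convolution operator. We invert the convolution, and a single commutator shows that the error at the center is $O(h^{1/2})\sup|f|$. Thus there are no $h$-dependent parametrices to construct or patch together. Stationary phase is not needed either, because the dilated kernel can be read off from the second order Taylor formula for the exponential map.

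Several ingredients are borrowed. The operator, the scaling and the model symbol are those of \cite{V}. The Gaussian cutoff and the use of polar coordinates to describe a rescaled kernel go back to \cite{UV}, and Proposition~\ref{prop:model} is a quantitative form of the Gaussian computation in these two papers. Freezing coefficients is the classical device of Korn and E.~E.~Levi. Making $x$ convex by exponentiation is also standard; see \cite{PSUZ} for convex functions in this setting.

Section~\ref{sec:freeze} contains the freezing estimate and two other short lemmas, none of which involves geodesics. Section~\ref{sec:xray} applies them to prove Theorem~\ref{thm:main}, and then Theorem~\ref{thm:sc}.

\section{The freezing estimate}\label{sec:freeze}

Let $S^m$ be the space of functions on $\RR^n\times\RR^n$ with $|\pa_Z^\gamma\pa_\zeta^\beta P(Z,\zeta)|\leq C_{\beta\gamma}\langle\zeta\rangle^{m-|\beta|}$, and let $P(Z,D)$ be the left quantization, $D=-i\pa$. Apart from the usual rules for principal symbols, we use two textbook facts.

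\begin{itemize}
\item[(a)] If $P\in S^m$ and $s\in\RR$, then $P(Z,D)$ maps the Zygmund space $C_*^s(\RR^n)$ to $C_*^{s-m}(\RR^n)$, with norm bounded by a seminorm of $P$. There are continuous inclusions $C^0\subset C^0_*$, $C^2\subset C^2_*$ and $C^1_*\subset C^0$, where $C^k$ carries the supremum norm of derivatives of order at most $k$. See \cite[Chapter~13, \S8]{Tay}.
\item[(b)] On a closed manifold, a self-adjoint elliptic operator in $\Psi^0$ which is injective on $\CI$ has an inverse in $\Psi^0$ \cite{Hor}. The same holds for $\Psisc^{0,0}$ on a compact manifold with boundary, if ellipticity includes the boundary symbol and $\CI$ is replaced by the space $\dot C^\infty$ of smooth functions vanishing to infinite order at the boundary \cite{Mel}.
\end{itemize}

The first lemma is the mechanism behind injectivity.

\begin{lemma}\label{lemma:freeze}
Let $\mathcal B\subset S^{-1}$ be bounded and let $c,\ep>0$. Suppose that $P$ and all $\ep^{-1}\pa_{Z_j}P$ belong to $\mathcal B$, and that $|P(0,\zeta)|\geq c\langle\zeta\rangle^{-1}$. Then
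$$
|F(0)|\leq C\|P(Z,D)F\|_{C^2}+C\ep\|F\|_{L^\infty},\qquad F\in\CI_c(\RR^n),
$$
where $C$ depends only on $\mathcal B$ and $c$.
\end{lemma}

\begin{proof}
The symbol $q(\zeta)=1/P(0,\zeta)$ is bounded in $S^1$. By Taylor's formula,
$$
P(Z,\zeta)=P(0,\zeta)+\ep\sum_jZ_jb_j(Z,\zeta),\qquad b_j=\ep^{-1}\int_0^1(\pa_{Z_j}P)(tZ,\zeta)\,dt,
$$
with $b_j$ bounded in $S^{-1}$. Since $q(D)Z_j=Z_jq(D)-i(\pa_jq)(D)$, evaluation at $Z=0$ gives
$$
F(0)=\big(q(D)P(Z,D)F\big)(0)+i\ep\sum_j\big((\pa_jq)(D)\,b_j(Z,D)F\big)(0).
$$
By (a), the maps $q(D):C^2\to C^0$, $b_j(Z,D):C^0\to C^1_*$ and $(\pa_jq)(D):C^1_*\to C^0$ are uniformly bounded.
\end{proof}

Our symbols will come from kernels, through the following standard estimate.

\begin{lemma}\label{lemma:kernel}
Let $W(r,\theta)$ be smooth on $[0,\infty)\times\mathbb S^{n-1}$ and rapidly decreasing with all derivatives, and put $\kappa(r\theta)=r^{1-n}W(r,\theta)$. Then $p(\zeta)=\int e^{iu\cdot\zeta}\kappa(u)\,du$ belongs to $S^{-1}$, with seminorms bounded by seminorms of $W$.
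\end{lemma}

\begin{proof}
We have $|\pa^\gamma\kappa(u)|\leq C_{\gamma m}|u|^{1-n-|\gamma|}\langle u\rangle^{-m}$ for all $m$. So $\pa^\beta p$, the transform of $(iu)^\beta\kappa$, is bounded. For $|\zeta|\geq1$, split this integral by a smooth cutoff at $|u|\sim|\zeta|^{-1}$. The inner part is $O(|\zeta|^{-1-|\beta|})$. After $|\beta|+2$ integrations by parts, the outer part is at most
$C|\zeta|^{-2-|\beta|}\int_{|u|\geq1/|\zeta|}|u|^{-n-1}\,du=C'|\zeta|^{-1-|\beta|}$.
\end{proof}

The last lemma will be applied with $h$ fixed.

\begin{lemma}\label{lemma:inverse}
Suppose that $A\in\Psi^{-1}(\tilde M)$ is elliptic near $M$ and injective on smooth functions supported in $M$. Then there is $G\in\Psi^1(\tilde M)$ with $GAf=f$ for all distributions $f$ supported in $M$.
\end{lemma}

\begin{proof}
Take a real $\varphi\in\CI(\tilde M)$ whose zero set is $M$, let $\Delta\geq0$ be the Laplacian, and put
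$$
T=A^*(1+\Delta)A+\varphi^2\in\Psi^0(\tilde M).
$$
This operator is self-adjoint and elliptic everywhere. If $f$ is smooth and $Tf=0$, pairing with $f$ gives $\varphi f=0$ and $Af=0$, so $f=0$. By (b), $T^{-1}\in\Psi^0$. Set $G=T^{-1}A^*(1+\Delta)$. Since $\varphi$ vanishes to infinite order on $M$, it annihilates each distribution $f$ supported in $M$, and so $GAf=T^{-1}Tf=f$.
\end{proof}

\section{The X-ray transform}\label{sec:xray}

Let $K=M$ in the setting of Theorem~\ref{thm:main}, and $K=M\cap\{x\geq0\}$ in that of Theorem~\ref{thm:sc}. Extend $x$ smoothly to $\tilde M$. The geodesic segments in a set $U\subset\tilde M$ are parameterized by
$$
\Omega(U)=\{(z,v)\in T\tilde M:\ \exp_z tv\in U\text{ for }0\leq t\leq1\}.
$$
Below, $c$ and $C$ denote positive constants independent of $h$.

\begin{lemma}\label{lemma:geom}
There is an open neighborhood $U$ of $K$ such that \eqref{eq:convex} holds on $\bar U$, the set $\Omega(\bar U)$ is compact, and for $(z,v)\in\Omega(\bar U)$ with $v\neq0$ and $dx(v)=0$,
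$$
x(\exp_zv)>x(z)\quad\text{and}\quad d_v\exp_z\text{ is invertible.}
$$
\end{lemma}

\begin{proof}
For large $\Lambda$, the Hessian $\nabla^2e^{\Lambda x}=\Lambda e^{\Lambda x}(\nabla^2x+\Lambda\,dx^2)$ is positive definite on $K$. So if $U$ is small, then on $\Omega(\bar U)$
$$
e^{\Lambda x(\exp_zv)}\geq e^{\Lambda x(z)}(1+\Lambda\,dx(v))+c|v|^2.
$$
This bounds $|v|$ and proves the stated inequality. As $U$ shrinks to $K$, the compact sets $\Omega(\bar U)\cap\{dx(v)=0\}$ decrease to $\Omega(K)\cap\{dx(v)=0\}$. There $d_v\exp_z$ is invertible by hypothesis, and this is an open condition.
\end{proof}

To end the geodesics after they leave $K$, fix any $\rho\in\CI_c(\Omega(U))$ equal to $1$ near $\Omega(K)$. With $v=t(\lambda N+\omega)$, the operator \eqref{eq:A-intro} is
\begin{equation}\label{eq:A}
A_hf(z)=\int\chi(z,\lambda/\ep,\omega)\,e^{(\Phi(\exp_zv)-\Phi(z))/h}\rho(z,v)f(\exp_zv)\,dt\,d\lambda\,d\omega.
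\end{equation}

\begin{rem}
In \cite{V} the role of $\rho$ is played by a neighborhood of $M$, or by a cutoff in $t$. If $\pa M$ is strictly convex and $U$ is small, a geodesic leaving $M$ does not return before leaving $U$. Then $\rho$ has no effect for $z$ near $K$ and $f$ supported in $K$. For a general boundary one can take
$\rho=\vartheta(\Lambda b(z))\,\vartheta(\Lambda\int b)$. Here $b\geq0$ is smooth and vanishes exactly on a compact neighborhood of $K$ in $U$, the integral is over the segment $(z,v)$ with respect to arc length, $\vartheta\in\CI_c(\RR)$ equals $1$ near $0$, and $\Lambda$ is large. This $\rho$ is constant during each passage of a geodesic through $K$, so \eqref{eq:A} involves only integrals over such passages. The proofs apply to every choice of $\rho$.
\end{rem}

For $\zeta=(\xi,\eta)\in\RR\times(\ker dx_z)^*$, and with $\alpha=\alpha(z,\omega)$, the model symbol is
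\begin{equation}\label{eq:p0}
p_0(z,\zeta)=\int\chi(z,s,\omega)\,e^{-(1-i\xi)(st+\alpha t^2)+it\eta\cdot\omega}\,dt\,ds\,d\omega.
\end{equation}
The cutoff $\chi$ is \emph{admissible} if $|p_0(z,\zeta)|\geq c\langle\zeta\rangle^{-1}$ for all $z\in K$ and all $\zeta$.

Choose finitely many charts $z=(x,y)$ in which $N=\pa_x$, each with a compactly supported cutoff $\phi$, such that the interiors of the sets $\{\phi=1\}$ cover $\bar U$. For a small $r_0>0$, independent of $h$, split $\rho=\rho^0+\rho^1$ by a cutoff in $|v|$, so that $|v|\leq r_0$ on $\supp\rho^0$ and $|v|\geq r_0/2$ on $\supp\rho^1$. Write $A_h=A^0+A^1$ accordingly. The parabolic dilation of $\RR\times\RR^{n-1}$ is
$$
\delta_\ep(X,Y)=(\ep^2X,\ep Y).
$$
Until Theorem~\ref{thm:main} is proved, $\Phi=-x$ and $\ep=h^{1/2}$.

\begin{prop}\label{prop:structure}
For small $h$, the kernel of $A^1$ is smooth, and $O(h^\infty)$ with all derivatives. In each chart,
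$$
\phi A^0=\ep^2p(z,\ep,\delta_\ep D),
$$
where $p$ and its $\ep$-derivatives are bounded in $S^{-1}$ for $\ep$ in an interval $[0,\ep_0]$, and $p(z,0,\zeta)=\phi(z)\rho(z,0)p_0(z,\zeta)$.
\end{prop}

\begin{proof}
Write $v=aN+w$ with $w\in\ker dx$. The substitution $v=t(\lambda N+\omega)$ is two-to-one, and $dv:=da\,dw=|t|^{n-1}\,dt\,d\lambda\,d\omega$. Hence
\begin{equation}\label{eq:A-k}
A_hf(z)=\int k(z,a/\ep,w)\,e^{(x(z)-x(\exp_zv))/h}\rho(z,v)f(\exp_zv)\,dv,
\end{equation}
where
$$
k(z,a,w)=|w|^{1-n}\sum_\pm\chi(z,\pm a/|w|,\pm w/|w|).
$$
The function $k$ is supported in $|a|\leq C|w|$, smooth for $(a,w)\ne0$, and homogeneous of degree $1-n$ in $(a,w)$. In particular $|a|\leq C\ep|w|$ on the support of the integrand.

By Lemma~\ref{lemma:geom}, the compact set $\supp\rho^1\cap\{a=0\}$ is covered by finitely many open sets on which $(z,v)\mapsto(z,\exp_zv)$ is a diffeomorphism and $x(\exp_zv)-x(z)\geq c$. For small $\ep$ they cover the support of the integrand of $A^1$. Insert a partition of unity independent of $h$ and use $\exp_zv$ as the variable of integration. This gives a smooth kernel, each derivative of which is bounded by a power of $1/h$ times $e^{-c/h}$.

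For $A^0$ and small $r_0$ we can write $\exp_zv=z+\sigma$ in the chart. Then
$$
v=\sigma+B(z,\sigma)[\sigma,\sigma],\qquad \phi(z)\rho^0(z,v)\,dv=J(z,\sigma)\,d\sigma,
$$
where $B$ is a smooth family of $\RR^n$-valued bilinear forms and $J\in\CI_c$. Put $\sigma=\delta_\ep u$, $u=(X,Y)$, and $v=\delta_\ep V$. Since $k(z,a/\ep,w)=\ep^{1-n}k(z,V)$ and $d\sigma=\ep^{n+1}du$, we obtain
\begin{equation}\label{eq:kappa}
\begin{gathered}
\phi A^0f(z)=\ep^2\int\kappa(z,\ep,u)f(z+\delta_\ep u)\,du,\\
\kappa(z,\ep,u)=e^{-X}k(z,V)J(z,\delta_\ep u).
\end{gathered}
\end{equation}
The point is that the formula for $V$ contains no negative power of $\ep$:
\begin{equation}\label{eq:V}
V=u+\operatorname{diag}(1,\ep,\dots,\ep)\,B(z,\delta_\ep u)\big[(\ep X,Y),(\ep X,Y)\big].
\end{equation}
Because $x(\exp_zv)=x(z)+a+\frac12\nabla^2x(v,v)+O(|v|^3)$, its value at $\ep=0$ is $V=(X-\alpha(z,Y),Y)$.

On the support of $\kappa$, for $\ep>0$, we have $|a|\leq C\ep|w|$ and $|v|\leq r_0$. So Taylor's formula also gives
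$$
\ep^2X=a+\alpha(z,w)+O\big((\ep+r_0)|w|^2\big),\qquad \ep Y=w+O(r_0|w|).
$$
Fix $r_0$ and $\ep_0$ small enough to absorb the errors, using \eqref{eq:convex}. Then $|w|$ is comparable to $\ep|Y|$, and $c|Y|^2-C|Y|\leq X\leq C|Y|^2+C|Y|$. It follows that on this support
\begin{equation}\label{eq:support}
X\geq c|u|-C,\qquad |V|\geq c|Y|\geq c'|u|/\langle u\rangle.
\end{equation}

Now let $u=r\theta$ and $W=r^{n-1}\kappa=e^{-X}k(z,V/r)J(z,\delta_\ep u)$. By \eqref{eq:V}, $V/r$ is smooth in $(z,\ep,r,\theta)$ down to $r=0$ and $\ep=0$. It never vanishes: it equals $\theta$ at $r=0$, and $V\neq0$ when $u\neq0$, also for $\ep=0$. Thus $W$ is smooth. On its support, all derivatives of $V/r$ and of $J(z,\delta_\ep u)$ grow at most polynomially in $r$, uniformly in $(z,\ep)$. By \eqref{eq:support} and homogeneity, so do the derivatives of $k$ at $V/r$, whereas $e^{-X}\leq Ce^{-cr}$. Hence all derivatives of $W$ decrease rapidly, uniformly for $0<\ep\leq\ep_0$, and by continuity also at $\ep=0$. Lemma~\ref{lemma:kernel}, applied to $W$ and its $(z,\ep)$-derivatives, gives the asserted bounds for
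$$
p(z,\ep,\zeta)=\int e^{iu\cdot\zeta}\kappa(z,\ep,u)\,du,
$$
and \eqref{eq:kappa} says that $\phi A^0=\ep^2p(z,\ep,\delta_\ep D)$.

Finally, at $\ep=0$ the map $u\mapsto V$ has Jacobian $1$. Substituting $V=t(sN+\omega)$, so that $u=(st+\alpha t^2,t\omega)$, gives $p(z,0,\zeta)=\phi(z)\rho(z,0)p_0(z,\zeta)$.
\end{proof}

The next computation treats all frequencies at once. It is the only place where $n\geq3$ is used.

\begin{prop}\label{prop:model}
Let $\psi\in\CI_c(\RR)$ with $\psi(0)=1$. For large $R$, the cutoff $\chi(z,s,\omega)=\psi(s/R)e^{-s^2/(2\alpha(z,\omega))}$ is admissible.
\end{prop}

\begin{proof}
Put $\mu=1-i\xi$, $\nu=\eta\cdot\omega$ and $E(\nu)=e^{-\nu^2/(4\alpha\mu)}$. The $t$-integral in \eqref{eq:p0} is Gaussian, and $2-\mu=\bar\mu$, so
$$
p_0=\int\Big(\frac{\pi}{\alpha\mu}\Big)^{1/2}E(\nu)\,\psi(s/R)\,e^{-\bar\mu s^2/(4\alpha)-is\nu/(2\alpha)}\,ds\,d\omega.
$$
Write $\psi(s)=\int e^{is\tau}m(\tau)\,d\tau$, with $m$ Schwartz and $\int m=1$. The $s$-integral then becomes Gaussian too:
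$$
p_0=\frac{2\pi}{|\mu|}\int E(\nu)\,\overline{E(\nu-2\alpha\tau/R)}\,m(\tau)\,d\tau\,d\omega.
$$
On the real line $|E(\nu)|=e^{-\nu^2/(4\alpha|\mu|^2)}$, and so $|E'(\nu)|=\frac{|\nu|}{2\alpha|\mu|}|E(\nu)|\leq\alpha^{-1/2}$. Since $c\leq\alpha\leq C$, we conclude that
$$
|p_0|\geq\frac{2\pi}{|\mu|}\Big(\int|E(\eta\cdot\omega)|^2\,d\omega-\frac CR\int|E(\eta\cdot\omega)|\,d\omega\Big).
$$
As $n\geq3$, the band $|\omega_1|\leq\ell$ in $\mathbb S^{n-2}$ has measure comparable to $\ell$ for $0<\ell\leq1$. Hence both integrals are comparable to $(1+|\eta|/|\mu|)^{-1}$, with constants independent of $R$. For large $R$ we get $|p_0|\geq c(|\mu|+|\eta|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi$ be admissible. By the bounds on $\pa_\ep p$ and $\pa_zp$ in Proposition~\ref{prop:structure}, in each chart
\begin{equation}\label{eq:elliptic}
|p(z,\ep,\zeta)|\geq c\langle\zeta\rangle^{-1}\quad\text{for small $\ep$ and $z$ near $K\cap\{\phi=1\}$.}
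\end{equation}
So for each small $h$, $A_h$ belongs to $\Psi^{-1}(\tilde M)$ and is elliptic near $M$.

Let $f$ be smooth and supported in $M$, and let $|f|$ attain its maximum at $z_0\in M$. Choose one of our charts with $\phi(z_0)=1$, and a cutoff $0\leq\tilde\phi\leq1$ in it with $\tilde\phi(z_0)=1$ and $\phi A^0\tilde\phi=\phi A^0$. With $z=z_0+\delta_\ep Z$, set
$$
F(Z)=(\tilde\phi f)(z),\qquad P(Z,\zeta)=p(z,\ep,\zeta).
$$
Then $P(Z,D)F(Z)=h^{-1}(\phi A^0f)(z)$. Each $Z$-derivative of $P$ produces a factor $\ep$ or $\ep^2$, so Lemma~\ref{lemma:freeze} applies uniformly in $z_0$ and $h$. It gives
$$
\|f\|_{L^\infty}=|F(0)|\leq Ch^{-1}\|A^0f\|_{C^2}+Ch^{1/2}\|f\|_{L^\infty}.
$$
Also $\|A^0f\|_{C^2}\leq\|A_hf\|_{C^2}+O(h^\infty)\|f\|_{L^\infty}$. For small $h$ the errors can be absorbed, which proves \eqref{eq:sup}. Lemma~\ref{lemma:inverse} now supplies the left inverse.
\end{proof}

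With an artificial boundary the argument is the same, except that the scale of the dilation depends on the maximum point.

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Choose the extension of $x$ so that $0$ is a regular value. Then $\tilde M_+=\{x\geq0\}$ is a compact manifold with boundary. Write $x=x(z)$ and $x'=x(\exp_zv)$. Now $\ep=h^{1/2}x$, and the weight in \eqref{eq:A-k} becomes $e^{-(x'-x)/(hxx')}$. This has two effects on the proof of Proposition~\ref{prop:structure}.

For $A^1$ we have $x'\geq x+c$, so the weight is at most $e^{-c/(hx)}$, while derivatives cost powers of $1/(hx)$. Thus the kernel is smooth, supported in $x'\geq c$, and $O((hx)^\infty)$ with all derivatives.

For $A^0$, the factor $e^{-X}$ in \eqref{eq:kappa} is replaced by $e^{-X/(1+h^{1/2}\ep X)}$. We regard $z$, $\ep$ and $h\leq1$ as independent parameters in $\kappa$. On its support $-C\leq X\leq C\ep^{-2}$, so for small $\ep$
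$$
\tfrac12\leq1+h^{1/2}\ep X\leq C\langle u\rangle^{1/2}.
$$
By \eqref{eq:support} the new factor is $O(e^{-c|u|^{1/2}})$, and its derivatives in $(\ep,u)$ cost only powers of $\langle u\rangle$. It equals $e^{-X}$ at $\ep=0$. Hence the bounds on $p$, its value at $\ep=0$, and \eqref{eq:elliptic} hold as before, uniformly in $h$. Formula \eqref{eq:kappa} now reads
$$
\phi A^0f(x,y)=hx^2\int\kappa(z,h^{1/2}x,X,Y)\,f(x+hx^2X,\,y+h^{1/2}xY)\,dX\,dY,
$$
with $x'\geq x/2$ on the support.

We recall the description of scattering operators by their kernels; see \cite{Mel} and \cite[Section~2]{UV}. An operator
$$
f\mapsto x^{-l}\int\tilde\kappa(z,X,Y)f(x+x^2X,y+xY)\,dX\,dY,
$$
supported in a chart and in $x'\geq x/2$, belongs to $\Psisc^{m,l}$ if the Fourier transform of $\tilde\kappa$ in $(X,Y)$ is a symbol of order $m$ depending smoothly on $z$ down to $x=0$. It is elliptic where this symbol has modulus at least $c\langle\zeta\rangle^m$. Smooth kernels vanishing to infinite order at $x=0$ and $x'=0$ give elements of $\Psisc^{-\infty,-\infty}$. So for each small $h$, $A_h$ belongs to $\Psisc^{-1,-2}(\tilde M_+)$, with local symbol $hx^2p(z,h^{1/2}x,h\xi,h^{1/2}\eta)$, and it is elliptic near $K$ by \eqref{eq:elliptic}.

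Suppose that $0\neq f\in\dot C^\infty(\tilde M_+)$ is supported in $K$ and $A_hf=0$. Then $|f|$ attains its maximum at a point $z_0$ with $x_0=x(z_0)>0$. Put
$$
\ep_*=h^{1/2}x_0,\qquad z=z_0+\delta_{\ep_*}Z,\qquad \ell=x/x_0=1+h^{1/2}\ep_*Z_1,
$$
so that $\ep=\ell\ep_*$. Extend $f$ by zero and let $F(Z)=(\tilde\phi f)(z)$ as before. Fix $\psi_1\in\CI_c((\frac12,2))$ with $\psi_1(1)=1$, and set
$$
P(Z,\zeta)=\psi_1(\ell)\,p(z,\ell\ep_*,\delta_\ell\zeta).
$$
Both $z$ and $\ell$ are affine in $Z$ with gradient $O(\ep_*)$, so Lemma~\ref{lemma:freeze} applies with $\ep_*$ in place of $\ep$. Moreover
$$
P(Z,D)F=\psi_1(\ell)(hx^2)^{-1}(\phi A^0f)(z)=-\psi_1(\ell)(hx^2)^{-1}(\phi A^1f)(z)
$$
has $C^2$ norm $O(h^\infty)\|f\|_{L^\infty}$, uniformly in $z_0$. The lemma gives $\|f\|_{L^\infty}\leq Ch^{1/2}\|f\|_{L^\infty}$, which is impossible for small $h$.

Finally, apply the proof of Lemma~\ref{lemma:inverse} to $A=x^{-2}A_h\in\Psisc^{-1,0}$, using the Laplacian and inner product of a scattering metric on $\tilde M_+$ and the second half of (b). It gives the left inverse $T^{-1}A^*(1+\Delta)x^{-2}\in\Psisc^{1,2}$ of $A_h$.
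\end{proof}

\begin{thebibliography}{9}

\bibitem{HJS}
A.~Hassell, Q.~Jia, and E.~Sussman.
\newblock Lecture notes on non-elliptic Fredholm theory.
\newblock arXiv:2604.18956, 2026.

\bibitem{Hor}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators III}.
\newblock Springer-Verlag, 1985.

\bibitem{Mel}
R.~B. Melrose.
\newblock Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces.
\newblock In {\em Spectral and scattering theory (Sanda, 1992)}, pages 85--130. Dekker, New York, 1994.

\bibitem{PSUZ}
G.~P. Paternain, M.~Salo, G.~Uhlmann, and H.~Zhou.
\newblock The geodesic X-ray transform with matrix weights.
\newblock arXiv:1605.07894, 2016.

\bibitem{SUV}
P.~Stefanov, G.~Uhlmann, and A.~Vasy.
\newblock Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge.
\newblock arXiv:1702.03638, 2017.

\bibitem{Tay}
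M.~E. Taylor.
\newblock {\em Partial differential equations III: Nonlinear equations}.
\newblock Second edition, Springer, 2011.

\bibitem{UV}
G.~Uhlmann and A.~Vasy.
\newblock The inverse problem for the local geodesic ray transform.
\newblock {\em Invent. Math.}, 205(1):83--120, 2016.

\bibitem{V}
A.~Vasy.
\newblock A semiclassical approach to geometric X-ray transforms in the presence of convexity.
\newblock arXiv:2012.14307, 2020.

\bibitem{VZ}
A.~Vasy and E.~Zachos.
\newblock The X-ray transform on asymptotically conic spaces.
\newblock arXiv:2204.11706, 2022.

\end{thebibliography}

\end{document}
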